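\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\newcommand{\p}{\partial}
\newcommand{\hA}{\hat{\mathcal A}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\hg}{\hat{\mathfrak g}}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\RR}{\mathbb R}

\begin{document}

\title[Generalized bi-Hamiltonian structures of exceptional type]{Scalar generalized bi-Hamiltonian structures of exceptional type and integrable conservation laws}
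\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the deformations of scalar generalized bi-Hamiltonian structures of exceptional type, for all values of the rational invariant $\bar K$ outside a sequence converging to $-1/3$. Those with $-1/2<\bar K\leq-1/3$ have infinitely many functional moduli, and the others are rigid. We also prove the conjecture of Arsie, Lorenzoni and Moro that an integrable viscous conservation law is determined by its viscous central invariant, and we disprove their more general conjecture that an integrable scalar equation is determined by its quasilinear part.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The deformations of a semisimple bi-Hamiltonian structure of hydrodynamic type are classified by their central invariants \cite{DLZ,LZ13,CPS}. This classification is one of the foundations of the approach of Dubrovin and Zhang \cite{DZ} to the integrable hierarchies of topological field theory. It does not apply to non-Hamiltonian hierarchies, such as the Burgers hierarchy or those attached to bi-flat F-manifolds. To include them, Lorenzoni and Wang \cite{LW} introduced generalized bi-Hamiltonian structures, which are pairs of commuting odd flows, and Wang \cite{W} began their deformation theory in the scalar case. We take up the two questions left open in \cite{W}: the structures of exceptional type, and the uniqueness of integrable viscous conservation laws.

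Let $U$ be an open interval, and let $\hA$ be the ring of formal differential polynomials in an even variable $u\in U$ and an odd variable $\theta$, with coefficients in $C^\infty(U)$. We write $\p=\p_x$, $u_s=\p^su$ and $\theta^s=\p^s\theta$. In canonical coordinates, a scalar semisimple generalized bi-Hamiltonian structure is the pair of odd evolutionary vector fields
\begin{equation}\label{eq:pair}
\begin{aligned}
P_0u&=\theta^1+fu_x\theta, & P_0\theta&=f\theta\theta^1,\\
P_1u&=u\theta^1+(\bar K+uf)u_x\theta, & P_1\theta&=(\bar K+uf)\theta\theta^1,
\end{aligned}
\end{equation}
where $f,\bar K\in C^\infty(U)$. A \emph{deformation} is a pair $(\tilde P_0,\tilde P_1)$, obtained by adding terms of differential degree at least two, such that $[\tilde P_i,\tilde P_j]=0$. Deformations are \emph{equivalent} if they are related by a generalized Miura-type transformation, that is, by a substitution which adds terms of positive differential degree to $u$ and $\theta$. A deformation equivalent to $(P_0,P_1)$ is \emph{trivial}.

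According to \cite[Theorem 1.1]{W}, all deformations are trivial when $\bar K$ is non-constant or irrational, and they depend on one function when $\bar K=\frac12$ or $\bar K=1$. The other rational constants are called \emph{exceptional}, and their deformations were not classified for any value. For $\bar K=f=0$ the infinitesimal deformations are computed in \cite[Theorem 4.6]{W}; they depend on infinitely many functions. Our first result is the following.

\begin{Th}\label{th:main}
Let $\bar K=\kappa$ be a rational constant different from $\frac12$ and $1$, and let $f$ be arbitrary. If $\kappa>-\frac12$, write $1+2\kappa=r_0/m_0$ in lowest terms and put
\[
\cM=\{jm_0\colon j\in\mathbb Z,\ jr_0\geq2\}.
\]
\begin{enumerate}
\item If $\kappa\geq0$ or $\kappa\leq-\frac12$, then every deformation is trivial.
\item If $-\frac12<\kappa\leq-\frac13$, then the equivalence classes of deformations are in bijection with the sequences $(c_m)_{m\in\cM}$ of smooth functions on $U$. The function $c_m$ first enters in differential degree $2m+1$.
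\item If $-\frac13<\kappa<0$ and $3r_0-m_0>5+\sqrt{24r_0}$, then every deformation is trivial.
\end{enumerate}
\end{Th}

The values of $\kappa$ not covered by the theorem form a sequence converging to $-\frac13$. We have not been able to decide whether they are rigid. For each of them, with four possible exceptions, we prove that the class of a deformation is determined by a finite truncation (Proposition \ref{pr:window}).

Part (1) shows that all the non-trivial infinitesimal deformations found in \cite{W} for $\kappa=0$ are obstructed. The simplest example of part (2) has $\kappa=-\frac13$ and $f=0$. It starts in differential degree $13$:
\begin{equation}\label{eq:example}
\begin{aligned}
\tilde P_0=P_0,\qquad
\tilde P_1u&=u\theta^1-\tfrac13u_x\theta+c\left(3u_{xx}^5\theta^3+\tfrac{25}3u_{xx}^4u_{xxx}\theta^2\right)+\cdots,\\
\tilde P_1\theta&=-\tfrac13\theta\theta^1+\tfrac{25}3c\,u_{xx}^4\theta^2\theta^3+\cdots,
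\end{aligned}
\end{equation}
where $c$ is a constant.

We now turn to equations of the form
\begin{equation}\label{eq:pde}
u_t=uu_x+a(u)u_{xx}+b(u)u_x^2+(\text{terms of differential degree}\geq3).
\end{equation}
Such an equation is \emph{integrable} if for every $h\in C^\infty(U)$ it has a symmetry with leading term $h(u)u_x$. It is a \emph{conservation law} if its right-hand side is a total derivative. In this case $b=a'$, and $a$ is called the \emph{viscous central invariant}. Arsie, Lorenzoni and Moro conjectured that an integrable conservation law with non-vanishing $a$ is determined by $a$ up to Miura transformations, and they checked this at low orders; see \cite[Conjecture 4.2]{ALM1} and \cite[Conjecture 3.3]{ALM2}. The existence of an integrable conservation law with any given $a\neq0$ is \cite[Theorem 1.3]{W}. We prove the conjecture in a stronger form, which needs only one symmetry and no conservation law.

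\begin{Th}\label{th:viscous}
Consider two equations \eqref{eq:pde} with the same $a$ and $b$. Suppose that each has a symmetry with leading term $h(u)u_x$, where $ah''\neq0$ on a dense subset of $U$. Then the two equations are Miura equivalent. In particular, the viscous central invariant is a bijection from the Miura classes of integrable conservation laws with $a\neq0$ on a dense set to the smooth functions with this property.
\end{Th}

The \emph{quasilinear part} of \eqref{eq:pde} is the sum of its terms of the form $c(u)u_s$. It is a Miura invariant, and \cite[Conjecture 1.1]{ALM2} states that two integrable scalar equations with the same quasilinear part are Miura equivalent. The deformations of Theorem \ref{th:main}(2) show that this conjecture is false.

\begin{Th}\label{th:counter}
Let $-\frac12<\kappa\leq-\frac13$ be rational and let $f=0$. Every deformation of \eqref{eq:pair} gives an integrable conservation law whose quasilinear part is exactly $uu_x$. Inequivalent deformations give Miura inequivalent equations.
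\end{Th}

To prove Theorem \ref{th:main} we expand the pencil $P_1-\lambda P_0$ at $u=\lambda$. For $\kappa\neq0$ its leading part describes the action of vector fields on the line on densities of weight $1/\kappa$. For $\kappa<0$, the infinitesimal deformations come from double zeros of the density, and their obstructions come from triple zeros. A count of weights removes the latter when $\kappa\leq-\frac13$. The passage to the pencil is due to Liu and Zhang \cite{LZ13}, and our first filtration is that of Carlet, Posthuma and Shadrin \cite{CPS}; both are used in \cite{W}. The interpretation of odd flows as Lie algebroids goes back to \cite{KL}.

The proof of Theorem \ref{th:viscous} is independent of that of Theorem \ref{th:main}. Its last step is a divisibility argument for symbols in the style of Sanders and Wang \cite{SW}. Symbols were recently used by Hern\'andez Iglesias \cite{HI} to prove an analogous uniqueness theorem for tau-symmetric Hamiltonian hierarchies with non-zero dispersion. See \cite{BR} for the relation of these classification problems to moduli spaces of curves.

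Sect.\,\ref{s:prelim} collects some preliminaries. Theorem \ref{th:main} is proved in Sect.\,\ref{s:class}, and Theorems \ref{th:counter} and \ref{th:viscous} are proved in Sect.\,\ref{s:laws}. Sect.\,\ref{s:concl} states what remains open.

\section{Preliminaries}\label{s:prelim}
\subsection{The deformation problem}
Let $\hA^p_d\subset\hA$ be the subspace of super degree $p$ (the degree in the $\theta^s$) and differential degree $d$. An evolutionary vector field $X$ of degrees $(p,d)$ is a graded derivation commuting with $\p$. It is determined by $Xu\in\hA^p_d$ and $X\theta\in\hA^{p+1}_d$. We call $k=d-p$ the \emph{order} of $X$. Evolutionary vector fields form a graded Lie algebra $\fg$, in which we allow infinite sums of terms of increasing order. The fields $P_0,P_1$ have order zero. The generalized Miura-type transformations act by $e^{\ad Y}$, where $Y\in\fg^0$ has positive order.

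\begin{Th}[{\cite[Theorem 3.2 and Corollary 3.3]{W}}]\label{th:darboux}
The cohomology of $(\fg,\ad P_0)$ vanishes in positive differential degree, and every deformation of $P_0$ is trivial.
\end{Th}

Let $L$ be a Lie algebra graded by super degree and order, with a differential $\ad P$ of order zero. A \emph{deformation in $L$} is an element $P+X$ with $[P+X,P+X]=0$, where $X\in L^1$ has positive order. Equivalences are the maps $e^{\ad Y}$ with $Y\in L^0$ of positive order. The lowest term of the difference of two deformations is a cocycle. Hence, if $H^1(L)$ vanishes in all orders $k>k_0$, two deformations which agree up to order $k_0$ are equivalent.

By Theorem \ref{th:darboux} we may assume that $\tilde P_0=P_0$. The deformations of \eqref{eq:pair} are therefore classified by the deformations in
\[
\fz=\{X\in\fg\colon[P_0,X]=0\},\quad\text{with differential }\ad P_1.
\]
We shall use the following standard comparison principle \cite{GM}.

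\begin{Lem}\label{le:compare}
Let $L\subset L'$ be a graded subalgebra stable under the differential. If $H^0(L'/L)$ and $H^1(L'/L)$ vanish in positive orders, then the equivalence classes of deformations in $L$ and in $L'$ are in bijection.
\end{Lem}
\begin{proof}
If a deformation in $L'$ lies in $L$ below order $k$, its term of order $k$ is a cocycle of $L'/L$. An equivalence of order $k$ moves this term into $L$. This proves surjectivity.

Suppose that $e^{\ad Y}(P+X)=P+X'$, where $X,X'\in L$ and $Y\in L'$ has lowest term $Y_k$. Then $[P,Y_k]\in L$, so $Y_k=Y'+[P,A]$ with $Y'\in L$. The element $[P+X,A]$ commutes with $P+X$, and $e^Y=e^{Y'}e^{Y''}e^{[P+X,A]}$ with $Y''$ of order greater than $k$. Induction on $k$ proves injectivity.
\end{proof}

\subsection{The Hopf flow}
For a function $h(u)$, define $V_h\in\fg^0$ by $V_hu=hu_1$ and $V_h\theta=h\theta^1$. Put $\cL=V_u-u\p$. The following triangularity is well known \cite{LZ06,ALM1}.

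\begin{Lem}\label{le:hopf}
Let $c\in\{0,1\}$ and $d>c$. The operator $\cL-cu_1$, followed by the projection onto the monomials containing $u_1$, is a bijection $\hA_d\to u_1\hA_d$. In particular, $\cL-cu_1$ is injective on $\hA_d$.
\end{Lem}
\begin{proof}
We have $\cL=u_1\mathcal N+\cL'$, where $\cL'$ preserves the degree in $u_1$. The derivation $\mathcal N$ multiplies $u_1$ by $1$, $u_s$ by $s+1$ for $s\geq2$, and $\theta^s$ by $s$. Its eigenvalues on $\hA_d$ are at least $d$. So the map is triangular with respect to the degree in $u_1$, with non-zero constants on the diagonal.
\end{proof}

\begin{Lem}\label{le:density}
If a Miura transformation $u\mapsto u+F$ relates two conservation laws of the form \eqref{eq:pde}, then $F$ is a total derivative.
\end{Lem}
\begin{proof}
The density $F$ is conserved. Its lowest homogeneous component $F_d$ which is not a total derivative is then conserved by $u_t=uu_x$. This means that $\cL(\delta F_d/\delta u)=0$. Since $d\geq1$, Lemma \ref{le:hopf} gives $\delta F_d/\delta u=0$, a contradiction.
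\end{proof}

\section{Classification of structures of exceptional type}\label{s:class}
Throughout this section $\bar K=\kappa$ is constant.

\subsection{Expansion of the pencil at $u=\lambda$}
Put $w=u-\lambda$, $K=\kappa+wf(u)$ and $P_\lambda=P_1-\lambda P_0$, so that
\[
P_\lambda u=w\theta^1+Ku_1\theta,\qquad P_\lambda\theta=K\theta\theta^1.
\]
If $X$ has super degree $p$ and components $(F,S)=(Xu,X\theta)$, then
\begin{equation}\label{eq:adP}
\begin{aligned}
[P_\lambda,X]u&=P_\lambda F-(\theta^1+K\theta\p+K_uu_1\theta)F-(-1)^p(w\p+Ku_1)S,\\
[P_\lambda,X]\theta&=P_\lambda S+K(\theta^1-\theta\p)S-(-1)^pK_u\theta\theta^1F.
\end{aligned}
\end{equation}
These formulas define a complex when the coefficients of $F$ and $S$ lie in any module on which $w$, $K$ and $\p/\p u$ act compatibly.

\begin{Lem}\label{le:invertible}
If $w$ acts bijectively on the coefficient module $M$, then this complex is acyclic in orders $k\geq2$. In order $1$ its cohomology vanishes for $p\geq1$.
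\end{Lem}
\begin{proof}
Filter a monomial of $F$ by its number of factors $u_s$ $(s\geq1)$ and $\theta^s$ $(s\geq0)$, and a monomial of $S$ by this number minus one. The filtration is finite for given $p$ and $k$. The associated graded differential acts on each component as $w\sum_{s\geq1}\theta^{s+1}\p/\p u_s$. By the Poincar\'e lemma, its cohomology is spanned over $M$ by $1$, $\theta$, $\theta^1$ and $\theta\theta^1$. The only resulting classes of positive order are $S\in M$ and $S\in M\theta^1$. They have $k=1$ and $p=-1,0$.
\end{proof}

Let $\hat R$ be the $w$-adic completion of $R=C^\infty(U)[\lambda]$. Taylor expansion at $u=\lambda$ identifies $\hat R$ with $C^\infty(U)[[w]]$, where the coefficients are now functions of $\lambda$ and $\p/\p u=\p/\p w$. Let $\hg$ be the Lie algebra of evolutionary vector fields with coefficients in $\hat R$, with differential $\ad P_\lambda$. We have inclusions of complexes $\fz\subset\fg[\lambda]\subset\hg$.

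\begin{Prop}\label{pr:local}
The group $H^p(\hg/\fz)$ vanishes in order $k\geq1$ whenever $p+k\geq1$. Consequently $H^1(\fz)\cong H^1(\hg)$ in positive orders, and the deformations of \eqref{eq:pair} are classified by the deformations of $P_\lambda$ in $\hg$.
\end{Prop}
\begin{proof}
Let $X$ be a cocycle of $\fg[\lambda]/\fz$, with top term $\lambda^jX_j$. Then $[P_0,X_j]=0$. If $j=0$, then $X\in\fz$. If $j\geq1$, then $X_j=[P_0,Y]$ by Theorem \ref{th:darboux}, and $X+[P_\lambda,\lambda^{j-1}Y]$ has lower degree in $\lambda$. So the cohomology of $\fg[\lambda]/\fz$ vanishes in the stated range.

The complex $\hg/\fg[\lambda]$ has coefficients in $M=\hat R/R$, on which $w$ is bijective. By Lemma \ref{le:invertible}, only $(p,k)=(0,1)$ remains to be treated. For a coefficient $A$, let $A\p_\theta$ be the field with components $(0,A)$. Then
\begin{equation}\label{eq:inner}
[P_\lambda,A\p_\theta]=V_{wA_u+KA}.
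\end{equation}
The map $A\mapsto wA_u+KA$ multiplies the leading term $c(\lambda)w^j$ by $j+\kappa$. Its image therefore contains $w^j\hat R$ for large $j$, and it is surjective on $M$. So any cocycle with $(p,k)=(0,1)$ is cohomologous to one with $F=0$. For such a cocycle $(w\p+Ku_1)S=0$. Since $S\in M\theta^1+Mu_1\theta$, the coefficients of $\theta^2$ and $u_2\theta$ in this equation give $S=0$.

The last assertion follows from Lemma \ref{le:compare}.
\end{proof}

Let $\cP=\RR[w_0,w_1,\dots]$ with $w_s=\p^sw$, and let $\Lambda$ be the exterior algebra on the $\theta^s$. Let $\fh$ be the Lie algebra of evolutionary vector fields of $\cP\otimes\Lambda$. It has a further grading $n\geq-1$, for which $Xw$ has degree $n+1$ and $X\theta$ has degree $n$ in the variables $w_s$. Write $\fh_{n,k}$ for the part of degree $n$ and order $k$. The part of $\hg^p$ of order $k$ is $\prod_nC^\infty(U)\otimes\fh^p_{n,k}$. Moreover $P_\lambda=Q+(\text{terms with }n\geq1)$, where
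\[
Qw=w\theta^1+\kappa w_1\theta,\qquad Q\theta=\kappa\theta\theta^1.
\]
We give $\fh$ the differential $D=\ad Q$. Filtering by $n$, we see that
\begin{equation}\label{eq:vanish}
\text{if $H^1(\fh)$ vanishes in an order $k\geq1$, then so do $H^1(\hg)$ and $H^1(\fz)$.}
\end{equation}

\begin{Lem}\label{le:linear}
If $\kappa>-1$, a change of coordinates over $\hat R$ transforms $P_\lambda$ into $Q$.
\end{Lem}
\begin{proof}
Let $\rho=\exp\int_\lambda^uf$. Since $\kappa+j\neq0$ for $j\geq1$, the equation $e^{\kappa\psi}(1+w\psi_w)=\rho$ has a solution $\psi\in w\hat R$. Put $\tilde w=we^\psi$ and $\tilde\theta=\rho e^{-\kappa\psi}\theta$. Then $P_\lambda\tilde w=\tilde w\tilde\theta^1+\kappa\tilde w_1\tilde\theta$. The identity $P_\lambda^2\tilde w=0$ forces $P_\lambda\tilde\theta=\kappa\tilde\theta\tilde\theta^1$.
\end{proof}

\subsection{The model complex and the case $\kappa\geq0$}
The Leibniz rule gives $Q=\kappa\theta\p+\theta^1\cW+\delta$. Here $\cW$ and $\delta$ are derivations which annihilate $\theta$ and $\theta^1$, and
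\begin{align*}
\cW w_s&=(1+s\kappa)w_s, & \delta w_s&=\sum_{j=2}^{s+1}\left(\binom s{j-1}+\kappa\binom sj\right)w_{s+1-j}\theta^j && (s\geq0),\\
\cW\theta^s&=(s-1)\kappa\theta^s, & \delta\theta^s&=\kappa\sum_{j=2}^{s-1}\binom sj\theta^j\theta^{s+1-j} && (s\geq2).
\end{align*}
We call the eigenvalues of $\cW$ \emph{weights}. With $\cD=w\p+\kappa w_1$, formula \eqref{eq:adP} becomes
\begin{equation}\label{eq:D}
D(F,S)=\Big(\theta^1(\cW-1)F+\delta F-(-1)^p\cD S,\ \ \theta^1(\cW+\kappa)S+\delta S\Big).
\end{equation}

\begin{Lem}\label{le:weights}
The complex $\fh_{n,k}$ is acyclic unless $n+\kappa k=0$ or $n+\kappa(k+1)=0$.
\end{Lem}
\begin{proof}
Let $\iota$ act on both components as $\p/\p\theta^1$. Then $\iota D+D\iota$ is triangular, with diagonal entries $\cW-1$ on $F$ and $\cW+\kappa$ on $S$. These act by $n+\kappa k$ on monomials without the factor $\theta$, and by $n+\kappa(k+1)$ on monomials with it. If both numbers are non-zero, a null-homotopic map is invertible.
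\end{proof}

\begin{Prop}\label{pr:nonneg}
If $\kappa\geq0$ and $\kappa\neq\frac12,1$, then every deformation is trivial.
\end{Prop}
\begin{proof}
First let $\kappa>0$. By Lemma \ref{le:weights} only $n=-1$ can contribute in positive order. The space $\fh^1_{-1,k}$ is spanned by $(\theta^{k+1},0)$. This is a cocycle if and only if $\kappa k=1$ and $\delta\theta^{k+1}=0$. For $k\geq3$, the coefficient of $\theta^2\theta^k$ in $\delta\theta^{k+1}$ is $\kappa(k+1)(k-2)/2\neq0$. Thus a non-zero cocycle exists only for $\kappa=1,\frac12$, and \eqref{eq:vanish} applies.

Now let $\kappa=0$. By Lemma \ref{le:linear} we may take $P_\lambda=Q$. Let $X_k$ be the lowest term of a deformation. It suffices to show that $X_k$ is a coboundary. By Lemma \ref{le:weights} we may assume that $X_k=(F,S)$ has $n=0$, so that $S$ is a quadratic form in the $\theta^s$ with coefficients depending on $\lambda$.

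In order $2k$ we have $[X_k,X_k]=-2[Q,X_{2k}]$. Apply both sides to $\theta$ and take the part with $n=0$. Since $Q$ annihilates $\Lambda$, we obtain $X_kS=0$. Fix $\lambda$, and encode $S=\sum b_{ij}\theta^i\theta^j$ by the skew-symmetric polynomial $b(\alpha,\beta)=\sum b_{ij}\alpha^i\beta^j$ of degree $k+1\geq2$. Then $X_kS=0$ reads
\[
b(\alpha,\beta)b(\alpha+\beta,\gamma)-b(\beta,\gamma)b(\alpha,\beta+\gamma)+b(\alpha,\gamma)b(\beta,\alpha+\gamma)=0.
\]
We argue as in the classification of Lie conformal algebras of rank one \cite{DK}. Suppose that $b\neq0$, and let $c\alpha^i\gamma^j$ be the term of $b(\alpha,\gamma)$ of highest degree in $\gamma$. Then $j\geq2$, and the coefficient of $\gamma^{2j-1}$ on the left-hand side is $jc^2\alpha^i\beta^i(\alpha-\beta)\neq0$. Hence $S=0$.

Finally, encode $F=\sum F_{ij}w_i\theta^j$ by $F(\alpha,\beta)=\sum F_{ij}\alpha^i\beta^j$. The cocycle condition is
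\[
\beta\big(F(\alpha+\beta,\gamma)-F(\alpha,\gamma)\big)=\gamma\big(F(\alpha+\gamma,\beta)-F(\alpha,\beta)\big).
\]
Setting $\gamma=0$ gives $F=\beta\phi(\alpha,\beta)$, with $\phi$ homogeneous of degree $k$. Divide the condition by $\beta\gamma$ and differentiate with respect to $\gamma$ at $\gamma=0$. This gives $\phi_\alpha(\alpha,\beta)=\phi_\beta(\alpha+\beta,0)-\phi_\beta(\alpha,0)$, whence
\[
\phi=c\big((\alpha+\beta)^k-\alpha^k\big)+c'\beta^k
\]
for some functions $c,c'$ of $\lambda$. Therefore $X_k=D(cw_k,-c'\theta^k)$.
\end{proof}

\subsection{Reduction to double zeros}
From now on $\kappa<0$. We use the first terms of the Cousin resolution of $\cP$ with respect to $w_0,w_1,w_2$:
\begin{align*}
M_0&=\cP[w_0^{-1}], & M_1&=N_1[w_1^{-1}], & M_2&=N_2[w_2^{-1}],\\
N_1&=M_0/\cP, & N_2&=M_1/N_1, & N_3&=M_2/N_2.
\end{align*}
Thus $N_2$ has a basis consisting of the monomials $w_0^{-a}w_1^{-b}T$, where $a,b\geq1$ and $T$ is a monomial in $w_2,w_3,\dots$. Every derivation of $\cP$ acts on these modules. For each of them, formula \eqref{eq:D} defines a complex $C(M)$ with
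\[
C^p(M)=(M\otimes\Lambda^p)\oplus(M\otimes\Lambda^{p+1}),\qquad p\geq-1,
\]
graded by $n$ and $k$. Let $B(M)$ be the subcomplex of pairs $(F,S)$ which do not involve $\theta,\theta^1$ and satisfy
\[
\cW F=F,\qquad \cW S=-\kappa S.
\]
These weight conditions mean that $n+\kappa k=0$. Both $C$ and $B$ preserve the short exact sequences above. We have $C(\cP)=\fh$, and $\fb=B(\cP)$ is a Lie subalgebra of $\fh$.

For $a\geq1$ and $T$ independent of $w_0$, we have
\begin{equation}\label{eq:pole}
\cD(w_0^{-a}T)=(\kappa-a)w_0^{-a}w_1T+w_0^{1-a}\p T,\qquad \kappa-a\neq0.
\end{equation}
Induction on the order of the pole in $w_0$ gives two consequences.
\begin{itemize}
\item The operator $\cD$ is bijective on $M_1\otimes\Lambda$.
\item It is surjective on $N_2\otimes\Lambda$ and on $M_2\otimes\Lambda$. The leading terms in $w_0$ of the elements of its kernel are exactly the expressions $w_0^{-a}w_1^{-1}T$, with $T$ independent of $w_0,w_1$.
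\end{itemize}
The same statements hold with $\theta$ and $\theta^1$ omitted from $\Lambda$.

\begin{Prop}\label{pr:cousin}
In orders $k\geq2$ we have
\[
H^p(\fh)\cong H^{p-2}(C(N_2)),\qquad H^p(\fb)\cong H^{p-2}(B(N_2)).
\]
In these orders $H^0(\fh)=0$, and both $H^1(\fb)$ and $H^1(\fh)$ are identified with
\[
\cS=\{S\in N_2\colon \cD S=0,\ \delta S=0,\ \cW S=-\kappa S\}.
\]
In order $1$, the group $H^1(\fh)$ is a quotient of the corresponding part of $\cS$.
\end{Prop}
\begin{proof}
Lemma \ref{le:invertible} applies to $C(M_0)$, and its proof applies to $B(M_0)$. The complexes $C(M_1)$ and $B(M_1)$ are acyclic, because $\cD$ is bijective. The assertions follow from the long exact sequences of
\[
0\to\cP\to M_0\to N_1\to0,\qquad 0\to N_1\to M_1\to N_2\to0,
\]
together with $H^{-1}(C(N_2))=H^{-1}(B(N_2))=\cS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(1)]
By Proposition \ref{pr:nonneg}, it remains to consider $\kappa\leq-\frac12$. If $S\in\cS$ has leading term $w_0^{-a}w_1^{-1}T$, then $T$ is a polynomial in $w_2,w_3,\dots$ of weight $a+1>0$. But all these variables have non-positive weight. Hence $\cS=0$, and \eqref{eq:vanish} applies.
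\end{proof}

Let $\bar\delta$ be the differential induced by $\delta$, after setting $w_0=w_1=0$, on
\[
\RR[w_2^{\pm1},w_3,w_4,\dots]\otimes\Lambda[\theta^2,\theta^3,\dots].
\]

\begin{Prop}\label{pr:M2}
Let $-\frac12<\kappa<0$. The cohomology of $\bar\delta$ is $\RR[w_2^{\pm1}]$. The cohomology of $B(M_2)$ is concentrated in degree $-1$, where it has a basis
\[
S_m=\frac{w_2^m}{w_0^{r-1}w_1}+(\text{poles of lower order in }w_0),\qquad m\in\cM,\quad r=m(1+2\kappa).
\]
The element $S_m$ has order $2m$. The space $\cS$ is spanned by those $S_m$ which belong to $N_2$.
\end{Prop}
\begin{proof}
Filter by the number of factors $w_s$ $(s\geq3)$ and $\theta^s$. This number is bounded in each homogeneous subcomplex. The part of $\bar\delta$ which preserves it is
\[
w_2\sum_{s\geq3}s\Big(\kappa+\frac{s-1}2\Big)\theta^{s-1}\frac{\p}{\p w_s}.
\]
All the coefficients are invertible, so the first assertion follows from the Poincar\'e lemma.

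Since $\cD$ is surjective, $B(M_2)$ is quasi-isomorphic to the subcomplex of pairs $(0,S)$ with $\cD S=0$. Filter this subcomplex by the order of the pole in $w_0$. We have $\delta w_0=0$ and $\delta w_1=w_0\theta^2$, and $w_1$ annihilates $w_0^{-a}w_1^{-1}$ in $M_2$. So $\delta$ acts on a leading term $w_0^{-a}w_1^{-1}T$ by $T\mapsto\bar\delta T$. The cohomology of the associated graded complex therefore lies in degree $-1$. It is spanned by the monomials $w_0^{-a}w_1^{-1}w_2^m$ of weight $-\kappa$, that is, with $m(1+2\kappa)=a+1\geq2$. Such a monomial has differential degree $2m-1$ and order $2m$.
\end{proof}

\subsection{The case $-\frac12<\kappa\leq-\frac13$}
\begin{proof}[Proof of Theorem \ref{th:main}(2)]
In this range $w_0,w_1,w_2$ have positive weights, while $w_s$ $(s\geq3)$ and $\theta^s$ have non-positive weights. A monomial of $N_3\otimes\Lambda$ contains negative powers of all of $w_0,w_1,w_2$, so its weight is negative. The weights $1$ and $-\kappa$ required in $B(N_3)$ are positive. Hence
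\[
B(N_3)=0,\qquad B(N_2)=B(M_2).
\]
In order $1$, the complex $\fh$ is acyclic by Lemma \ref{le:weights}, and $\fb$ is zero. Propositions \ref{pr:cousin} and \ref{pr:M2} now show that, in positive orders,
\[
H^0(\fh)=0,\qquad H^2(\fb)=0,
\]
and that $H^1(\fh)$ has a basis of cocycles $Z_m\in\fb^1$ of order $2m$, indexed by $m\in\cM$.

By Proposition \ref{pr:local} and Lemma \ref{le:linear}, it suffices to classify the deformations of $Q$ in $\hg$. Choose a homogeneous linear right inverse $D^{-1}$ of $D$ on the cocycles of positive order in $\fb^2$. Given $c=(c_m)$, define $X(c)=\sum_{k\geq1}X_k$, with $X_k\in C^\infty(U)\otimes\fb^1$, by
\begin{equation}\label{eq:kuranishi}
X_k=c_{k/2}(\lambda)Z_{k/2}-\frac12D^{-1}\sum_{0<i<k}[X_i,X_{k-i}].
\end{equation}
The first term is omitted unless $k/2\in\cM$. The sum is a cocycle by the Jacobi identity, so $Q+X(c)$ is well defined and is a deformation.

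A deformation which agrees with $Q+X(c)$ below order $k$ differs from it in order $k$ by a cocycle. After an equivalence of order $k$ and a change of $c_{k/2}$, the two agree in order $k$ as well. By induction, every deformation is equivalent to some $Q+X(c)$.

Suppose that $e^{\ad Y}$ takes $Q+X(c)$ to $Q+X(c')$, where $Y$ has lowest term $Y_k$. Then $c_m=c'_m$ for $2m<k$, and in order $k$ we have $(c'_{k/2}-c_{k/2})Z_{k/2}=-DY_k$. Both sides must vanish, so $Y_k=DA$ for some $A$. Composing with $e^{-\ad[Q+X(c),A]}$, which fixes $Q+X(c)$, we raise the order of $Y$. By induction $c=c'$.
\end{proof}

\begin{Rem}
If $\kappa=\frac1m-\frac12$, then $r=2$ and $S_m=w_2^m/(w_0w_1)$. Up to a constant factor, the connecting homomorphisms give
\[
Z_mw=3w_2^{m-1}\theta^3+(m-1)(\kappa+2)w_2^{m-2}w_3\theta^2,\qquad
Z_m\theta=(m-1)(\kappa+2)w_2^{m-2}\theta^2\theta^3.
\]
This field does not depend on $\lambda$. For $m=6$ it gives \eqref{eq:example}, and for $m=1$ the formula gives the KdV deformation.
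\end{Rem}

\subsection{The case $-\frac13<\kappa<0$}
Put $\sigma=\kappa+\frac12\in(\frac16,\frac12)$. For $m\in\cM$, put
\[
k=2m,\qquad r=\sigma k,\qquad \nu=3r-m=(3\kappa+1)k.
\]
We show that $S_m$ has a pole in $w_2$ once $\nu$ is large compared with $\sqrt r$.

\begin{Prop}\label{pr:window}
Suppose that $\kappa\neq-\frac1{10},-\frac16,-\frac14,-\frac3{10}$. If $\nu>5+\sqrt{24r}$, then $S_m\notin N_2$. In particular $H^1(\fz)$ vanishes in all sufficiently large orders, so the class of a deformation is determined by a finite truncation.
\end{Prop}
\begin{proof}
The last sentence follows from the first assertion, because $\nu$ and $r$ are positive multiples of $m$. The excluded values of $\kappa$ are those for which $\sigma$ has denominator at most $5$. Assume that $\nu>5+\sqrt{24r}$ and that $S_m\in N_2$. Write
\[
S_m=\sum_{a,b\geq1}w_0^{-a}w_1^{-b}T_{ab},\qquad E=\sum_{a\geq1}(\kappa-a)w_0^{-a}T_{a1}\in M_0,
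\]
with $T_{ab}\in\RR[w_2,w_3,\dots]$. By \eqref{eq:pole}, $E$ represents $\cD S_m$ in $M_1$. The connecting homomorphisms of Proposition \ref{pr:cousin} thus provide $Y=(E,E')\in C^0(M_0)$ such that $X=DY$ belongs to $\fh$. The element $E$ has degree $m-r+1$ in the $w_s$ and differential degree $k$. We have
\[
Q(w^{\kappa-1}E)=w^{\kappa-1}\big(\theta^1(\cW-1)+\delta\big)E+\kappa\p(\theta w^{\kappa-1}E),\qquad w^{\kappa-1}\cD E'=\p(w^\kappa E').
\]
Therefore
\begin{equation}\label{eq:variation}
Q(w^{\kappa-1}E)\equiv w^{\kappa-1}Xw\quad\text{modulo total derivatives.}
\end{equation}
For a holomorphic function $w(x)$ and a twisted cycle $\gamma$ avoiding its zeros, put
\[
\Pi_\gamma=\int_\gamma w^\kappa\,dx,\qquad \Pi^*_\gamma=\int_\gamma w^{\kappa-1}E\,dx.
\]
A path between two simple zeros is always understood as the corresponding normalized Pochhammer cycle. Total derivatives then integrate to zero.

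\emph{Step 1: a pair of close zeros.} Let $w=\tau+\frac12w_2x^2+\frac16w_3x^3+\cdots$, with $w_2\neq0$ and $\tau$ small. Let $\gamma$ join the two zeros near $x=0$. Substitute $x=(-2\tau/w_2)^{1/2}t$ and expand in beta integrals; the odd powers of $t$ drop out. We obtain $\Pi_\gamma=C\tau^\sigma w_2^{-1/2}(1+O(\tau))$ with $C\neq0$. The ratio $\Phi=\Pi^*_\gamma/\Pi_\gamma$ is a Laurent series in $\tau$ with coefficients in $\mathbb C[w_2^{\pm1},w_3,\dots]$. If $E$ is replaced by a polynomial in $x$ and the jets of $w$, this series has at most a simple pole.

Vary $w$ in the direction $\cD\theta$, where $\theta=x^j/j!$ and $j\geq2$. Then $\Pi_\gamma$ and $\tau$ do not vary, and by \eqref{eq:variation} the variation of $\Phi$ is $O(\tau^{-1})$. Modulo $\tau$, the variation of the jets at the critical point is the coefficient of $\theta^j$ in $\bar\delta$. So if $\Phi$ has a pole of order at least two, its leading coefficient is $\bar\delta$-closed. By Proposition \ref{pr:M2} and homogeneity, its leading term is then a multiple of $\tau^{-r}w_2^m$. The same reasoning applies to $\Phi-c\Pi_\gamma^{-k}$ for any constant $c$. Choosing $c$ to cancel that term, we get
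\begin{equation}\label{eq:Phi}
\Pi^*_\gamma=c\,\Pi_\gamma^{1-k}+\Pi_\gamma\cdot O(\tau^{-1}).
\end{equation}
We claim that $c\neq0$. If $w$ is quadratic, only the terms of $S_m$ with $2a+b=2r-1$ survive, by homogeneity. Then $E=(\kappa+1-r)w_0^{1-r}w_2^m$, and the claim follows from $r\geq2$ and
\[
\int_{-1}^1(1-t^2)^{\kappa-r}dt=\frac{\sqrt\pi\,\Gamma(\kappa-r+1)}{\Gamma(\kappa-r+\frac32)}\neq0.
\]

\emph{Step 2: cubic polynomials.} Now take $w=x^3+g_2x+g_3$, with discriminant $\Delta$, and give $g_i$ the degree $i$. We use the following classical facts on hypergeometric integrals; see \cite{Lo}.
\begin{itemize}
\item The periods $\Pi_\gamma$ form a local system of rank two on $\{\Delta\neq0\}$. They are homogeneous of degree $3\kappa+1$, and any basis $(y_1,y_2)$ is a system of local coordinates.
\item Near a non-zero point of $\{\Delta=0\}$, let $y_1$ be the period between the two merging roots. Let $y_2$ be the period over a Pochhammer cycle around this pair and the third root. Then $y_1/\Delta^\sigma$ and $y_2$ are holomorphic and non-zero, and $(y_1^{1/\sigma},y_2)$ are holomorphic coordinates.
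\end{itemize}
The equations $\xi(\Pi_\gamma)=\Pi^*_\gamma$, for all $\gamma$, define a single-valued holomorphic vector field $\xi$ on $\{\Delta\neq0\}$. Its divergence
\[
G=\frac{\p\,\xi(y_1)}{\p y_1}+\frac{\p\,\xi(y_2)}{\p y_2}
\]
does not depend on the basis, so it is single-valued as well. It is homogeneous of degree $-\nu$ in $(g_2,g_3)$, that is, of degree $-k$ in $(y_1,y_2)$. Near a non-zero point of the discriminant, $\xi(y_2)$ is holomorphic, because its cycle stays away from the roots. By \eqref{eq:Phi},
\begin{equation}\label{eq:G}
G=c(1-k)y_1^{-k}+G_0,
\end{equation}
where $\Delta G_0$ is holomorphic.

\emph{Step 3: a Hankel determinant.} Let $l=\lfloor(\nu-5)/2\rfloor$, and put
\[
H=\det\Big(\p_{y_1}^{i+j}\p_{y_2}^{2l-2-i-j}G\Big)_{0\leq i,j\leq l-1},\qquad J=\frac{\p(y_1,y_2)}{\p(g_2,g_3)}.
\]
The product $HJ^{l(l-1)}$ does not depend on the basis $(y_1,y_2)$. It is therefore single-valued and holomorphic on $\{\Delta\neq0\}$, and its degree is $-l\nu-5l(l-1)$.

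The first term of \eqref{eq:G} contributes only to the entry $i=j=l-1$. Every other entry is $O(y_1^{-1/\sigma-i-j})$. Hence
\[
H=O\big(y_1^{-k-(l-1)/\sigma-l(l-1)}\big),\qquad J=O(\Delta^{\sigma-1}).
\]
It follows that $HJ^{l(l-1)}\Delta^{r+l^2-1}$ is holomorphic outside the origin. By Hartogs' theorem it is a polynomial. Its degree is
\[
6(r-1)-l(\nu-5-l)\leq6(r-1)-\tfrac14\big((\nu-5)^2-1\big)<0.
\]
Thus $H=0$.

\emph{Step 4: monodromy.} The $l$ functions $\p_{y_1}^j\p_{y_2}^{l-1-j}G$ are homogeneous of the same negative degree. By Euler's identity, $H$ is a non-zero multiple of their Wronskian on the line $y_2=1$. They are therefore linearly dependent, so $G$ is annihilated by a non-zero homogeneous differential operator with constant coefficients. Factor this operator into directional derivatives. Its homogeneous solutions of degree $-k$ are spanned by functions $z_2^sz_1^{-k-s}$, where $z_1,z_2$ are linear forms. Hence $G$ is a rational function of $(y_1,y_2)$.

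The periods along the three sides of the triangle formed by the roots span the local system and have sum zero. So they are pairwise independent. Each of them is the period $y_1$ for one degeneration. By \eqref{eq:G}, $G$ has poles along the three corresponding lines. It is also invariant under the three local monodromies $(y_1,y_2)\mapsto(e^{2\pi i\sigma}y_1,y_2)$.

The polar lines of $G$ form a finite subset of $\mathbb P^1$ with at least three points, so its stabilizer in $\mathrm{PGL}_2(\mathbb C)$ is finite. The three local monodromies belong to this group, and their order is the denominator of $\sigma$, which is at least $6$. The group is therefore cyclic or dihedral. In such a group, all elements of order greater than two have the same two fixed points. But three distinct points occur as fixed points of the local monodromies. This contradiction proves the proposition.
\end{proof}

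\begin{proof}[Proof of Theorem \ref{th:main}(3)]
The four excluded values have $r_0/m_0=\frac45,\frac23,\frac12,\frac25$, and none of them satisfies the inequality of the theorem. For $m=jm_0$ we have
\[
\nu=j(3r_0-m_0)>5+\sqrt{24jr_0}.
\]
By Propositions \ref{pr:M2} and \ref{pr:window} we get $\cS=0$, and \eqref{eq:vanish} applies.
\end{proof}

\section{Integrable conservation laws}\label{s:laws}
\subsection{Conservation laws without dispersion or viscosity}
\begin{proof}[Proof of Theorem \ref{th:counter}]
Since $f=0$, we have $P_\lambda=Q$. Let $(P_0,\tilde P_1)$ be a deformation and put $\tilde P_\lambda=\tilde P_1-\lambda P_0$.

\emph{Symmetries.} Let $h\in C^\infty(U)$. Then $V_h\in\fz$, and the equation $wA_u+\kappa A=h$ has a solution in $\hat R$. By \eqref{eq:inner} there is $A\in\hg^{-1}$ such that $[\tilde P_\lambda,A]$ has leading term $V_h$. If $[\tilde P_\lambda,A]$ lies in $\fz$ below order $k$, its term of order $k$ is a cocycle of $\hg/\fz$. By Proposition \ref{pr:local}, we can move this term into $\fz$ by correcting $A$ in order $k$. In the limit we obtain
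\[
\tilde V_h=[\tilde P_\lambda,A]=V_h+\cdots\in\fz^0,
\]
which commutes with $P_0$ and $\tilde P_1$.

The lowest term of $[\tilde V_u,\tilde V_h]$ is a cocycle in $\fz^0$ of some order $k\geq2$. It equals $[Q,A']$ for some $A'\in\hg^{-1}$, by Proposition \ref{pr:cousin}. Proposition \ref{pr:local} gives $A'\in\fz^{-1}$, and then $A'=0$ by Theorem \ref{th:darboux}. Hence $\tilde V_u$ and $\tilde V_h$ commute. By Theorem \ref{th:darboux} again, $\tilde V_h=[P_0,A'']$ for some $A''\in\fg^{-1}$, so that $\tilde V_hu=\p(A''\theta)$. Thus $u_t=\tilde V_uu$ is an integrable conservation law.

\emph{The quasilinear part.} Write it as $\sum_s\omega_s(u)u_s$. The component of $\tilde V_uw$ with $n=0$ is $\sum_s\omega_s(\lambda)w_s$. Equivalences in $\hg$ do not change this component. Indeed, their generators have $n\geq0$, and differential operators with constant coefficients commute. We may therefore replace $\tilde P_\lambda$ by the deformation $Q+X(c)$ of \eqref{eq:kuranishi}. All terms of $X(c)$ have $n=-\kappa k>0$. So the component of $[Q+X(c),A]$ with $n=0$ is $[Q,A_0(\lambda)\p_\theta]=\kappa A_0(\lambda)\p$, for some function $A_0$. Hence $\omega_s=0$ for $s\geq2$.

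\emph{Inequivalence.} Suppose that $(P_0,\tilde P_1)$ and $(P_0,\tilde P_1')$ give Miura equivalent equations. Both have leading term $uu_x$, so the transformation has leading term $u$. By Lemma \ref{le:density} it has the form $u\mapsto u+\p F$. Together with $\theta\mapsto\theta+P_0F$, it defines a generalized Miura-type transformation which fixes $P_0$. After applying it, we may assume that $\tilde V_uu=\tilde V'_uu$.

An element of $\fz$ of positive order is determined by its value on $u$, since $\p(X\theta)=\pm P_0(Xu)$. Hence $\tilde V_u=\tilde V_u'$. The lowest term $Z$ of $\tilde P_1-\tilde P_1'$ then commutes with $V_u$, which gives $(\cL-u_1)Zu=0$. By Lemma \ref{le:hopf} we have $Zu=0$, so $Z=0$. Therefore $\tilde P_1=\tilde P_1'$.
\end{proof}

\subsection{Viscous conservation laws}
We identify an equation $u_t=X$ with $X\in\hA^0$, and we write $X(F)$ for the derivative of $F$ along it. The bracket is $[X,F]=X(F)-F(X)$. Miura transformations act by $e^{\ad F}$ with $F\in\hA^0_{\geq1}$, and
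\[
[uu_1,F]=(\cL-u_1)F.
\]
The right-hand side vanishes for $F$ of degree one, so $a$ and $b$ are Miura invariants. By Lemma \ref{le:hopf}, transformations with $F$ of degree at least two bring \eqref{eq:pde} to a \emph{normal form}, in which no term of degree at least three contains $u_1$. By the same lemma, two normal forms related by such a transformation coincide.

Let $X$ be of the form \eqref{eq:pde}, and let $Y=hu_1+\cdots$ commute with $X$. The terms of degree three in $[X,Y]=0$ give
\[
Y=hu_1+ah'u_2+(bh'+ah'')u_1^2+\cdots.
\]
Write the quasilinear parts of $X$ and $Y$ as $\sum\omega_s(u)u_s$ and $\sum\eta_s(u)u_s$, and put $\omega=\sum\omega_s\zeta^s$ and $\eta=\sum\eta_s\zeta^s$. A prime denotes $\p/\p u$, and a dot denotes $\p/\p\zeta$.

\begin{Prop}\label{pr:dispersion}
Suppose that $ah''$ has no zeros. Then $\omega$ and $\eta$ are determined by $a$, $b$ and $h$. Moreover $\eta_2=h'\omega_2$ and $\eta_3-h'\omega_3=\frac23a^2h''$.
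\end{Prop}
\begin{proof}
Let $\ell_X=\sum_s(\p X/\p u_s)\p^s$. Linearizing $[X,Y]=0$ gives
\begin{equation}\label{eq:lin}
X(\ell_Y)+\ell_Y\circ\ell_X=Y(\ell_X)+\ell_X\circ\ell_Y.
\end{equation}
Replace $\p^s$ by $\zeta^s$, and expand in the differential degree of the coefficients:
\[
\ell_X=\omega+\alpha u_1+\cdots,\qquad \ell_Y=\eta+\beta u_1+\cdots.
\]
Here $\alpha,\beta\in C^\infty(U)[[\zeta]]$, and composition becomes $A\circ B=\sum_j\frac1{j!}\p_\zeta^jA\,\p^jB$. Put $v=\dot\omega-u$ and $z=\dot\eta-h$. Since $v=2a\zeta+\cdots$ and $\omega'=\zeta+\cdots$, the series $\mu=\omega'/v$ is invertible, with constant term $1/(2a)$.

The coefficient of $u_1$ in \eqref{eq:lin} is $v\eta'=z\omega'$. Thus
\begin{equation}\label{eq:first}
\omega'=\mu v,\qquad \eta'=\mu z.
\end{equation}
Put $\nabla=\p_u-\mu\p_\zeta$, $E=z-h'v$ and $\Omega=v\dot z-\dot vz$. By \eqref{eq:first},
\begin{equation}\label{eq:E}
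E=(\eta'-h'\omega')/\mu=2a^2h''\zeta^2+O(\zeta^3).
\end{equation}
This gives the formula for $\eta_3-h'\omega_3$, and shows that $E$ is not a zero divisor.

The coefficients of $u_2$ and $u_1^2$ in \eqref{eq:lin} give
\begin{align}
v\beta-z\alpha&=a(\eta'-h'\omega')+\tfrac12(\dot z\omega'-\dot v\eta')\notag\\
&=\mu\big(aE+\tfrac12\Omega\big),\label{eq:E1}\\
v\nabla\beta-\beta-z\nabla\alpha+h'\alpha&=b\eta'-(bh'+ah'')\omega'+\tfrac12(\dot z\omega''-\dot v\eta'')\notag\\
&=\mu(bE-ah''v)+\tfrac12(\mu'+\mu\dot\mu)\Omega-\tfrac12\mu\dot E.\label{eq:E2}
\end{align}
Differentiating \eqref{eq:first}, we find
\[
\nabla v=\dot\mu v-1,\qquad \nabla z=\dot\mu z-h',\qquad \nabla E=\dot\mu E-h''v,\qquad \nabla\Omega=3\dot\mu\Omega-\dot E.
\]
Hence $\nabla-\dot\mu$ takes the left-hand side of \eqref{eq:E1} to that of \eqref{eq:E2}. It takes the right-hand side of \eqref{eq:E1} to
\[
(\mu'-\mu\dot\mu)\big(aE+\tfrac12\Omega\big)+\mu\big(a'E-ah''v+\dot\mu\Omega-\tfrac12\dot E\big).
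\]
Subtract the right-hand side of \eqref{eq:E2}. The terms with $\Omega$, $\dot E$ and $h''v$ cancel. Dividing the rest by $E$, we obtain
\begin{equation}\label{eq:mu}
a(\mu'-\mu\dot\mu)+(a'-b)\mu=0.
\end{equation}
This equation determines the series $\mu$ recursively from its constant term $1/(2a)$. The equations $\dot\omega=u+\omega'/\mu$ and $\dot\eta=h+\eta'/\mu$ then determine $\omega$ and $\eta$, which vanish at $\zeta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:viscous}]
Bring both equations to normal form on $U$. Call them $X$ and $\tilde X$, and call their symmetries $Y$ and $\tilde Y$. We show that $X=\tilde X$. By continuity it suffices to work on an interval where $ah''$ has no zeros, and we again denote this interval by $U$.

The \emph{length} of a monomial is its number of factors $u_s$ with $s\geq1$. Send $u_{s_1}\cdots u_{s_n}$ to the symmetrization of $\zeta_1^{s_1}\cdots\zeta_n^{s_n}$. This identifies the elements of length $n$ with $e_nR_n$, where $R_n=C^\infty(U)[[e_1,\dots,e_n]]$ and the $e_i$ are the elementary symmetric polynomials. The bracket of elements of lengths $i$ and $j$ has length at least $i+j-1$. If $F$ has length $n$, the part of $[F,X]$ of length $n$ is $G_\omega F$, where
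\[
G_\omega=\omega(\zeta_1+\dots+\zeta_n)-\omega(\zeta_1)-\dots-\omega(\zeta_n).
\]
The same holds for $[F,Y]$ with $G_\eta$. By Proposition \ref{pr:dispersion},
\[
G_\omega=2ae_2+\cdots,\qquad G_\eta-h'G_\omega=2a^2h''(e_1e_2-e_3)+\cdots,
\]
where the dots denote terms of higher degree in the $\zeta_i$. So $G_\omega$ is not a zero divisor, and it can replace $e_2$ as a generator of the power series ring $R_n$. For $n\geq3$, the image of $G_\eta$ in
\[
R_n/(G_\omega)\cong C^\infty(U)[[e_1,e_3,\dots,e_n]]
\]
has leading term $-2a^2h''e_3$. It is therefore not a zero divisor.

By Proposition \ref{pr:dispersion}, the pairs $(X,Y)$ and $(\tilde X,\tilde Y)$ agree in length one. Suppose that they agree in all lengths less than some $n\geq2$. Let $A$ and $B$ be the parts of length $n$ of $\tilde X-X$ and $\tilde Y-Y$. The part of length $n$ of $[\tilde X,\tilde Y]-[X,Y]=0$ is
\begin{equation}\label{eq:koszul}
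G_\eta A=G_\omega B.
\end{equation}
We claim that $A=G_\omega F$ for some $F\in e_nR_n$.
\begin{itemize}
\item For $n=2$, both equations are still in normal form and have the same $b$. So $A$ does not contain $u_1$, and it is divisible by $e_2^2$. Also $G_\omega$ is $e_2$ times a unit. The claim follows.
\item For $n\geq3$, divide \eqref{eq:koszul} by $e_n$ and reduce modulo $G_\omega$. Since $G_\eta$ is not a zero divisor there, $A/e_n$ is divisible by $G_\omega$.
\end{itemize}
It follows from \eqref{eq:koszul} that $B=G_\eta F$. Applying $e^{-\ad F}$ to $(\tilde X,\tilde Y)$ makes the two pairs agree in length $n$ as well.

The field $F$ used at step $n$ has differential degree at least $n$. The composition of these transformations therefore converges to a Miura transformation whose generator has degree at least two. It takes the normal form $\tilde X$ to the normal form $X$, so the two coincide.

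For integrable conservation laws we have $b=a'$, and we may take $h=u^2$. So the invariant $a$ separates their Miura classes. Every non-zero $a$ occurs, by \cite[Theorem 1.3]{W}; the normalization $u_t=\p(u^2+2au_x+\cdots)$ used there differs from ours by a rescaling of $t$.
\end{proof}

\begin{Rem}
By Lemma \ref{le:density}, an equivalence between two conservation laws has the form $u\mapsto u+\p F$, as required in \cite{ALM1}. By Lemma \ref{le:hopf}, the symmetries are determined by their leading terms. For $b=a'$, equations \eqref{eq:mu} and \eqref{eq:first} are solved by
\[
\mu=\frac1{2a(\lambda)},\qquad \omega=\frac{\zeta(u+\lambda)}2,\qquad\text{where }\lambda=u+2a(\lambda)\zeta.
\]
Lagrange inversion gives $2\omega_{s+1}=\frac1{s!}\p_u^{s-1}\big((2a)^s\big)$ for $s\geq1$. This extends to all orders the formulas of \cite[Theorem 3.1]{ALM2}.
\end{Rem}

\section{Conclusion}\label{s:concl}
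The exceptional structures show three kinds of behaviour. For $\kappa>0$ and for $\kappa\leq-\frac12$ they have no non-trivial infinitesimal deformations. For $\kappa=0$ there are many, and all of them are obstructed. For $-\frac12<\kappa\leq-\frac13$ there are again many, and none is obstructed. The last range gives integrable equations that cannot be distinguished from the Hopf equation by their quasilinear part. Theorem \ref{th:viscous} shows that this cannot happen in the presence of viscosity.

Our classification is incomplete for the sequence of values with
\[
-\tfrac13<\kappa<0,\qquad 3r_0-m_0\leq5+\sqrt{24r_0}.
\]
A sharper vanishing theorem for $H^1$ cannot settle all of them. Indeed, the differential degree of $S_m$ minus three times its degree in the $w_s$ equals $\nu-1$, while this quantity is at least $6$ for every monomial of $N_3$. So $S_m$ defines a non-trivial infinitesimal deformation whenever $\nu\leq6$. We expect these deformations to be obstructed, but we have no proof. It would also be interesting to know whether the expansion at $u=\lambda$ reduces the multi-component problem to the scalar models studied here.

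\end{document}
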